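\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Theoreme}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}^2_{\mathbb{C}}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Simple-stable representations in $\mathrm{PU}(2,1)$\\ from right-angled hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma_g$ be a closed orientable surface group of genus $g\geqslant 2$. Remfort-Aurat proved that the simple-stable representations of $\Gamma_g$ in $\PU$ form a domain of discontinuity for $\mathrm{Out}(\Gamma_g)$ which extends across the boundary of the convex cocompact locus. We give a short and elementary proof. Using six complex reflections, we write down a path of simple-stable representations which starts at a Fuchsian one and ends at one that is not discrete and faithful. The argument treats all genera at once and does not use geometrical finiteness.
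\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geqslant 2$, with fundamental group $\Gamma_g$. For a Lie group $G$, the group $\mathrm{Out}(\Gamma_g)$ acts by precomposition on the space $\mathcal{X}(\Gamma_g,G)$ of conjugacy classes of representations. An open invariant subset on which this action is properly discontinuous is called a \textit{domain of discontinuity}. The first example, due to Fricke, is the set of holonomies of hyperbolic structures, for $G=\mathrm{PSL}_2(\R)$. When $G$ has rank one, its analogue is the set $\mathrm{CC}(\Gamma_g,G)$ of convex cocompact classes, and one may ask whether this domain can be enlarged.

For free groups and $G=\mathrm{PSL}_2(\C)$, Minsky \cite{Minsky} enlarged it by asking the orbit map to be quasi-isometric only along the axes of primitive elements. Replacing primitive elements by simple closed curves gives the set $S_{\mathcal S}(\Gamma_g,G)$ of \textit{simple-stable} classes. Lee \cite{Lee} showed that for $G=\mathrm{PSL}_2(\C)$ this set contains no point of $\partial\mathrm{CC}(\Gamma_g,G)$, in contrast with the case of non-orientable surfaces. Enlargements for $\Gamma_g$ were found by Tholozan and Wang \cite{TW} in higher rank, by Remfort-Aurat \cite{RA} in $\PU$, and by Minsky and Wang \cite{MW} in $\mathrm{SO}^+(n,1)$ for $n\geqslant4$. This article gives a new proof of the main result of \cite{RA}.

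\begin{Theoreme}[Remfort-Aurat]\label{main}
For every $g\geqslant 2$, the set $S_{\mathcal S}(\Gamma_g,\PU)$ is a domain of discontinuity for $\mathrm{Out}(\Gamma_g)$ and strictly contains $\mathrm{CC}(\Gamma_g,\PU)$. It contains points of $\partial\mathrm{CC}(\Gamma_g,\PU)$, and classes of representations which are not discrete and faithful.
\end{Theoreme}

The constructions of \cite{TW,RA,MW} all start from a geometrically finite group with a cusp. In $\PU$, producing and analysing such a group takes most of the work. The proof in \cite{RA} combines the discreteness theorem of Parker, Wang and Xie \cite{PWX} for $(3,3,n)$ triangle groups, a Beardon--Maskit theorem in $\h$, boundary maps of geometrically finite groups, an explicit genus two subgroup of the $(3,3,9)$ group, and a covering argument for higher genus.

We need none of these, because we do not try to locate a point of the boundary. We construct instead a path which has to cross it.

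\begin{Theoreme}\label{path}
For every $g\geqslant2$, there is a continuous path of simple-stable representations of $\Gamma_g$ in $\PU$ such that one endpoint is convex cocompact, and the other sends a non-trivial element of $\Gamma_g$ to an isometry with a fixed point in $\h$.
\end{Theoreme}

The idea is to cut $\Sigma_g$ into pairs of pants with very short boundary curves. A simple geodesic can cross a pair of pants in only six ways, and after each crossing it runs through a long collar. A ping-pong argument then proves simple-stability from finitely many conditions, each saying that two points of $\partial\h$ are distinct. These conditions do not require the pants groups to be discrete. In $\PU$, unlike in $\mathrm{PSL}_2(\C)$, a pants group with three parabolic boundary elements can be deformed, and we deform it until a non-simple curve becomes elliptic.

This last phenomenon was discovered by Goldman and Parker \cite{GP} for ideal triangle groups. Our pants groups have index two in nearby ultra-parallel triangle groups, for which we refer to \cite{GoPr}. The gluing of pants groups in $\mathrm{SU}(2,1)$ was studied by Parker and Platis \cite{PP}. Here it is done by reflecting in the common perpendiculars of the three mirrors. As in \cite{RA}, our representations are restrictions of representations of a reflection group. The ping-pong is of the kind used for proximal matrices since Tits \cite{Tits}. No result of these papers is used in the proofs.

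The method of \cite{RA} also gives information which is not part of Theorem~\ref{main} and which we do not recover: a criterion for simple-stability of geometrically finite representations, and a boundary point known to have parabolic elements.

\medskip
\textbf{Organization of the paper.} Section~\ref{prelim} fixes notation. Section~\ref{ss} recalls why simple-stable classes form a domain of discontinuity. In Section~\ref{hex}, we embed $\Gamma_g$ in the reflection group of a right-angled hexagon and describe the words read along simple geodesics. In Section~\ref{reps}, we define representations of this group and estimate them on these words. Section~\ref{end} contains the proofs of Theorems~\ref{path} and~\ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Quasi-geodesics}

A map $F$ between metric spaces is a \textit{$(K,C)$ quasi-isometric embedding} if
$$\tfrac1K\,d(x,y)-C\leqslant d\bigl(F(x),F(y)\bigr)\leqslant K\,d(x,y)+C$$
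for all $x,y$. It is a \textit{$(K,C)$ quasi-geodesic} if moreover its source is an interval of $\Z$. Finitely generated groups carry a word length, denoted by $|\cdot|$. We use three classical facts (see \cite[Proposition I.8.19]{BH}, \cite[Chapitre 3]{CDP} and \cite[Chapitre 5]{GdlH}). In them, $X$ is a proper geodesic $\delta$-hyperbolic space.

\begin{itemize}
\item \textit{\v{S}varc--Milnor lemma.} The orbit maps of a proper cocompact isometric action on $X$ are quasi-isometries.
\item \textit{Morse lemma.} A bi-infinite $(K,C)$ quasi-geodesic of $X$ has two endpoints at infinity. Its Hausdorff distance to any geodesic joining them is bounded in terms of $\delta,K,C$.
\item \textit{Local-to-global principle.} Given $\delta,K,C$, there are $N,K',C'$ such that a sequence in $X$ which is a $(K,C)$ quasi-geodesic on every interval of length at most $N$ is a $(K',C')$ quasi-geodesic.
\end{itemize}

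\subsection{Complex hyperbolic plane}

We equip $\C^3$ with the form $\langle v,w\rangle=v_1\overline{w_1}+v_2\overline{w_2}-v_3\overline{w_3}$, and write $\|\cdot\|$ for the Euclidean norm. The space $\h$ is the set of negative lines. It is proper, geodesic and Gromov-hyperbolic, and $\PU$ acts on it by isometries (see \cite{Goldman}). We denote by $o$ both the vector $(0,0,1)$ and the corresponding point of $\h$. For a negative vector $v$, we set
$$h(v)=|\langle v,o\rangle|=|v_3|\qquad\text{and}\qquad \widehat v=v/v_3.$$
We scale the metric so that, for $A\in\mathrm{U}(2,1)$,
$$\cosh d(o,Ao)=h(Ao)=h(A^{-1}o).$$
A positive vector $e$ defines the \textit{complex reflection}
$$I_e(v)=v-2\frac{\langle v,e\rangle}{\langle e,e\rangle}\,e .$$
It is an involution in $\mathrm{U}(2,1)$, and $I_e$ commutes with $I_{e'}$ if $\langle e,e'\rangle=0$.

\subsection{Space of representations}

From now on $G=\PU$. We give $\mathcal X(\Gamma_g,G)=\mathrm{Hom}(\Gamma_g,G)/G$ the quotient topology, so that the projection is continuous and open. The \textit{orbit map} of a representation $\rho$ is $x\mapsto\rho(x)o$. It is always Lipschitz. The representation is \textit{convex cocompact} if its orbit map is a quasi-isometric embedding. Since $\Gamma_g$ is torsion-free, it is then discrete and faithful.

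\section{Simple-stable representations}\label{ss}

\subsection{Definition}

Fix a Cayley graph of $\Gamma_g$. An \textit{axis} of a non-trivial element is a geodesic of this graph joining its two fixed points at infinity. The element is \textit{simple} if its free homotopy class contains an embedded curve.

\begin{defi}
A representation of $\Gamma_g$ in $G$ is \textit{simple-stable} if there are $K,C$ such that its orbit map sends the vertices of every axis of every simple element to a $(K,C)$ quasi-geodesic.
\end{defi}

This property is invariant under conjugation and holds for convex cocompact representations. Since orbit maps are Lipschitz, only the lower bound on distances ever needs to be checked.

\subsection{Domain of discontinuity}

The next proposition is known. Its proof is Minsky's argument \cite{Minsky}, as adapted to surfaces in \cite{Lee,RA}, and we include it for completeness.

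\begin{prop}\label{dod}
The set $S_{\mathcal S}(\Gamma_g,G)$ is a domain of discontinuity, and $\mathrm{CC}(\Gamma_g,G)$ is open.
\end{prop}

\begin{proof}
\textit{Invariance.} By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.1]{FM}, $\mathrm{Out}(\Gamma_g)$ is the extended mapping class group, so every automorphism $\varphi$ permutes the simple elements. As $\varphi$ is a quasi-isometry, it sends each axis of $\gamma$ uniformly close to an axis of $\varphi(\gamma)$, by the Morse lemma. Hence $\rho\circ\varphi$ is simple-stable whenever $\rho$ is.

\textit{Openness.} Let $\rho$ be simple-stable with constants $(K,C)$, and let $N,K',C'$ be given by the local-to-global principle for $(K,C+1)$. For $\rho'$ near $\rho$, the numbers $d(o,\rho'(w)o)$ and $d(o,\rho(w)o)$ differ by at most $1$ whenever $|w|\leqslant N$. By equivariance, all such $\rho'$ are simple-stable with constants $(K',C')$. The same argument, applied to all geodesic segments of the Cayley graph, shows that convex cocompactness is open.

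\textit{Proper discontinuity.} Set $\ell(\gamma)=\lim_n|\gamma^n|/n$ and $\ell_\rho(\gamma)=\lim_n d(o,\rho(\gamma^n)o)/n$. The powers of $\gamma$ stay at bounded distance from an axis of $\gamma$. So if $\rho$ is simple-stable with constants $(K,C)$, then
$$\ell(\gamma)/K\leqslant \ell_\rho(\gamma)\leqslant K\ell(\gamma)\qquad\text{for every simple }\gamma .$$
These inequalities depend only on the class $[\rho]$, and we have just seen that $K$ can be chosen locally constant. Thus one $K$ serves for a given compact set $Q\subset S_{\mathcal S}(\Gamma_g,G)$. If $[\rho]$ and $[\rho\circ\varphi]$ lie in $Q$, we get $\ell(\varphi(\gamma))\leqslant K^2\ell(\gamma)$ for every simple $\gamma$.

Apply this to two simple elements $\alpha,\beta$ which fill $\Sigma_g$. By the \v{S}varc--Milnor lemma, $\ell$ is comparable to geodesic length in a hyperbolic metric, so there are finitely many possibilities for the conjugacy classes of $\varphi(\alpha)$ and $\varphi(\beta)$. Filling pairs exist and have finite stabilizer in the extended mapping class group \cite[Propositions 3.5 and 2.8]{FM}. Hence there are finitely many possibilities for the outer class of $\varphi$.
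\end{proof}

\section{The hexagon group}\label{hex}

\subsection{Definition}

Let $H$ be a right-angled hexagon in the real hyperbolic plane $\mathbb H^2$, with consecutive sides $\sigma_0,\mu_2,\sigma_1,\mu_0,\sigma_2,\mu_1$. Indices of sides are taken modulo $3$, and $\sigma_k$ is opposite to $\mu_k$. Let $s_k$ and $t_k$ be the reflections in $\sigma_k$ and $\mu_k$. By Poincar\'e's polygon theorem, they generate the group
$$W=\bigl\langle s_0,s_1,s_2,t_0,t_1,t_2 \bigm| s_k^2=t_k^2=1,\ \ s_it_k=t_ks_i \text{ for } i\neq k\bigr\rangle,$$
and the \textit{tiles} $xH$, $x\in W$, tessellate $\mathbb H^2$. Killing the $t_k$ maps $W$ onto $\Z/2*\Z/2*\Z/2$, so $s_0s_1s_2$ has infinite order.

For $\{i,j,k\}=\{0,1,2\}$, we set
$$D_k=\langle s_i,s_j\rangle\qquad\text{and}\qquad T_k=t_kD_k .$$
The group $D_k$ is infinite dihedral and commutes with $t_k$, so $T_k$ is stable under inversion. A \textit{wall of type $k$} is a $W$-translate of the geodesic containing $\mu_k$. The group $D_k$ acts on this geodesic with fundamental domain $\mu_k$. The tiles bordering it are therefore the $xH$ with $x\in D_k$ on one side, and those with $x\in T_k$ on the other. It follows that
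\begin{equation}\label{opp}
\text{if $xH$ and $yH$ border a wall of type $k$ from opposite sides, then } x^{-1}y\in T_k .
\end{equation}

\subsection{Surface subgroups}

Doubling $H$ along $\sigma_0\cup\sigma_1\cup\sigma_2$ gives a pair of pants. We label by $k$ the boundary curve which is the double of $\mu_k$. Take copies $P_n$ of this pair of pants, for $n\in\Z/(2g-2)$. Using the identity map, glue $P_{2n}$ to $P_{2n+1}$ along the curves $0$ and $1$, and glue $P_{2n+1}$ to $P_{2n+2}$ along the curve $2$.

The result is a closed connected hyperbolic surface of Euler characteristic $2-2g$. It is orientable, as one sees by giving opposite orientations to the even and odd copies. We identify it with $\Sigma_g$. It is tiled by $4g-4$ copies of $H$, and adjacent copies are mirror images in their common side. Hence $\Sigma_g=\Gamma_g\backslash\mathbb H^2$, where $\Gamma_g$ is a subgroup of finite index in $W$. The walls are the lifts of the boundary curves of the $P_n$. In particular, they are pairwise disjoint.

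\subsection{Simple closed curves and admissible words}

Set $u_{kl}=1$ if $k\neq l$, and $u_{kk}=s_k$.

\begin{defi}
An element of $W$ is \textit{admissible} if it can be written
$$f_1\,u_{k_1k_2}\,f_2\,u_{k_2k_3}\cdots u_{k_{n-1}k_n}\,f_n\qquad\text{with } n\geqslant1\text{ and } f_r\in T_{k_r}.$$
\end{defi}

The following lemma is the only place where the construction uses simplicity.

\begin{lem}\label{coding}
There is $R>0$ with the following property. Let $L\subset\mathbb H^2$ be a lift of a simple closed geodesic of $\Sigma_g$, and let $p,q\in L$. Then there are $x,y\in W$ such that $d(p,xH)\leqslant R$, $d(q,yH)\leqslant R$, and $x^{-1}y$ is admissible.
\end{lem}

\begin{proof}
If $L$ is a wall, take tiles containing $p$ and $q$ which border $L$ from opposite sides, and apply \eqref{opp}.

Suppose that $L$ is not a wall. The only simple closed geodesics in a pair of pants are its boundary curves, so $L$ crosses a bi-infinite sequence of walls $(\Lambda_r)_{r\in\Z}$. Let $k_r$ be the type of $\Lambda_r$. The segment of $L$ between $\Lambda_r$ and $\Lambda_{r+1}$ projects to an essential simple arc in a pair of pants. Up to an isotopy in which the endpoints may slide along the boundary, such an arc is determined by the boundary curves containing its endpoints \cite[Proposition 2.2]{FM}. An arc joining two curves $k\neq l$ is thus isotopic to an arc from $\mu_k$ to $\mu_l$ inside one hexagon. An arc joining the curve $k$ to itself is isotopic to the double of an arc from $\mu_k$ to $\sigma_k$.

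Lifting the isotopy, we obtain tiles $y_rH$ and $x_{r+1}H$ lying between $\Lambda_r$ and $\Lambda_{r+1}$, the first bordering $\Lambda_r$ and the second bordering $\Lambda_{r+1}$, with
$$x_{r+1}=y_r\,u_{k_rk_{r+1}} .$$
By \eqref{opp}, $f_r=x_r^{-1}y_r$ belongs to $T_{k_r}$. Moreover $d(\Lambda_r,\Lambda_{r+1})\leqslant2\operatorname{diam}H$. Since quadrilaterals in $\mathbb H^2$ are uniformly thin, the segment of $L$ between these walls lies within $R$ of $\Lambda_r\cup\Lambda_{r+1}$, where $R$ depends only on $H$.

Choose $r,r'$ with $d(p,\Lambda_r)\leqslant R$ and $d(q,\Lambda_{r'})\leqslant R$. If $r=r'$, we conclude by \eqref{opp} as in the first case. Otherwise, orient $L$ so that $r<r'$. Take a tile $xH$ within $R$ of $p$ which borders $\Lambda_r$ on the side opposite to $y_rH$. Take a tile $yH$ within $R$ of $q$ which borders $\Lambda_{r'}$ on the side opposite to $x_{r'}H$. Then
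$$x^{-1}y=(x^{-1}y_r)\,u_{k_rk_{r+1}}\,f_{r+1}\cdots f_{r'-1}\,u_{k_{r'-1}k_{r'}}\,(x_{r'}^{-1}y)$$
is admissible, again by \eqref{opp}.
\end{proof}

\section{Complex hyperbolic hexagon groups}\label{reps}

\subsection{A family of representations}

Let $\omega=e^{2\pi i/3}$. For $\theta\in(0,\pi/4]$ and $\eps\in[0,1]$, put $a=\sqrt{1+\eps}\,\cos\theta$, $b=\sqrt{1+\eps}\,\sin\theta$, and
$$m_k=\bigl(a\,\omega^k,\ b\,\omega^{-k},\ 1\bigr),\qquad e_k=\bigl(a^{-1}\omega^k,\ b^{-1}\omega^{-k},\ -1\bigr).$$
Then
\begin{equation}\label{gram}
\langle m_k,m_k\rangle=\eps,\qquad \langle e_k,e_k\rangle=a^{-2}+b^{-2}-1\geqslant1,\qquad
\langle e_k,m_l\rangle=\begin{cases}3&\text{if }k=l,\\ 0&\text{if }k\neq l.\end{cases}
\end{equation}
For $\eps>0$, we can therefore define a representation $\rho_{\theta,\eps}:W\to\mathrm U(2,1)$ by
$$s_k\mapsto I_{e_k},\qquad t_k\mapsto I_{m_k}.$$
It depends continuously on $(\theta,\eps)$. When the parameters are understood, we use the same letter for an element of $W$ and for its image. The parameter $\eps$ pinches the boundary curves of the pants, and $\theta$ deforms the pants themselves.

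\subsection{Extreme values of the angle}

\begin{lem}\label{fuchs}
For every $\eps\in(0,1]$, the orbit map of $\rho_{\pi/4,\eps}$ is a quasi-isometric embedding of $W$.
\end{lem}

\begin{proof}
Here $a=b\in(1/\sqrt2,1]$. All six vectors lie in the real subspace $\{(z,\overline z,x): z\in\C,\ x\in\R\}$, on which the form is real of signature $(2,1)$. So $W$ preserves the corresponding totally geodesic real hyperbolic plane in $\h$, and the generators act on it as reflections. Setting $x=1$ gives the Klein model $|z|<1/\sqrt2$ of this plane. The mirror of $t_k$ is the chord $\re(z\omega^{-k})=1/(2a)$. Its distance from the centre is more than half the radius, so the three chords cut off caps with disjoint closures. By \eqref{gram}, the mirror of $s_k$ is the common perpendicular of the mirrors of $t_{k-1}$ and $t_{k+1}$. The six mirrors thus bound a right-angled hexagon, and $W$ acts properly and cocompactly on the plane. The \v{S}varc--Milnor lemma concludes.
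\end{proof}

\begin{lem}\label{elliptic}
There is $\theta_0\in(0,\pi/4)$ such that $\rho_{\theta_0,\eps}(s_0s_1s_2)$ fixes a point of $\h$ for every $\eps\in(0,1]$.
\end{lem}

\begin{proof}
The matrix $J=\mathrm{diag}(\omega,\omega^{-1},1)$ has order three and sends $e_k$ to $e_{k+1}$. Hence $s_0s_1s_2=(s_0J)^3$. As $\theta\to0$, the vector $be_0=(\tan\theta,1,-b)$ tends to $(0,1,0)$, uniformly in $\eps$. So $s_0J$ tends to $\mathrm{diag}(\omega,-\omega^{-1},1)$. This matrix has three distinct eigenvalues and the negative eigenvector $o$. Every nearby matrix also has distinct eigenvalues and a negative eigenvector.
\end{proof}

\subsection{Growth of admissible words}

We first show that, for small $\eps$, every element of $T_k$ moves $o$ very far in the direction of $m_k$. We measure directions with the following inequality, valid for every negative vector $v$:
\begin{equation}\label{near}
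\|\widehat v-m_k\|^2=\langle\widehat v-m_k,\widehat v-m_k\rangle\leqslant\eps+2\,|\langle\widehat v,m_k\rangle| .
\end{equation}
The equality holds because the last coordinate of $\widehat v-m_k$ vanishes. The inequality follows by expanding.

\begin{lem}\label{collar}
Let $\theta\in(0,\pi/4]$, $\eps\in(0,1]$ and $\{i,j,k\}=\{0,1,2\}$. Then $s_is_j$ is a hyperbolic isometry, and every $f\in T_k$ satisfies
$$fm_k=-m_k,\qquad h(fo)\geqslant 2/\eps,\qquad \|\widehat{fo}-m_k\|^2\leqslant2\eps .$$
\end{lem}

\begin{proof}
By \eqref{gram}, the group $D_k$ fixes $m_k$, and $(e_i,e_j)$ is a basis of the plane $m_k^\perp$. This plane has signature $(1,1)$, so
$$\kappa=\frac{|\langle e_i,e_j\rangle|^2}{\langle e_i,e_i\rangle\langle e_j,e_j\rangle}>1 .$$
On $m_k^\perp$, the map $s_is_j$ has determinant $1$ and trace $4\kappa-2>2$. Its eigenvalues there are $e^{\pm\tau}$ with $\tau>0$, so it is hyperbolic.

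We claim that $\re\langle wo,o\rangle\leqslant-1$ for all $w\in D_k$. If $w$ is conjugate to $s_i$ or $s_j$, it is a complex reflection and the claim follows from the formula for $I_e$. Otherwise $w=(s_is_j)^n$ for some $n\in\Z$, and $w+w^{-1}$ acts on $m_k^\perp$ as the scalar $2\cosh n\tau$. Since $\langle o,m_k\rangle=-1$, we have $o=o'-m_k/\eps$ with $o'\in m_k^\perp$ and $\langle o',o'\rangle=-1-1/\eps$. Thus
$$\re\langle wo,o\rangle=\tfrac12\bigl\langle (w+w^{-1})o,o\bigr\rangle=-(1+1/\eps)\cosh n\tau+1/\eps\leqslant-1 .$$

Now write $f=t_kw$ with $w\in D_k$. Clearly $fm_k=-m_k$. As $\langle wo,m_k\rangle=-1$, we have $fo=wo+(2/\eps)m_k$, and the claim gives $\re\langle fo,o\rangle\leqslant-2/\eps$. Finally $\langle fo,m_k\rangle=1$, so $|\langle\widehat{fo},m_k\rangle|\leqslant\eps/2$ and the last estimate follows from \eqref{near}.
\end{proof}

We can now play ping-pong.

\begin{prop}\label{growth}
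Let $\theta_0\in(0,\pi/4)$ and let $\eps>0$ be small enough. For every $\theta\in[\theta_0,\pi/4]$, there is $K$ such that
$$|w|\leqslant K\,d\bigl(o,\rho_{\theta,\eps}(w)o\bigr)\qquad\text{for every admissible }w\in W .$$
\end{prop}

\begin{proof}
The vectors $m_k$ and the matrices $u_{kl}$ are defined and continuous up to $\eps=0$. At $\eps=0$, none of the numbers $\langle u_{kl}m_l,m_k\rangle$ vanishes, because
$$\re\langle m_l,m_k\rangle=-\frac32\quad(k\neq l),\qquad\qquad \langle s_km_k,m_k\rangle=-\frac{18}{\langle e_k,e_k\rangle}.$$
By compactness of $[\theta_0,\pi/4]$, there are $c,\eta\in(0,1)$ such that, for all small $\eps$, all $\theta\in[\theta_0,\pi/4]$, all $k,l$ and all $x,y\in\C^3$,
\begin{equation}\label{transv}
\|x-m_l\|\leqslant\eta\ \text{ and }\ \|y-m_k\|\leqslant\eta\quad\Longrightarrow\quad c\leqslant|\langle u_{kl}x,y\rangle|\leqslant 1/c .
\end{equation}
Take such an $\eps>0$ with $\eps\leqslant c^2\eta^2/2$, and fix $\theta$. We prove by induction on $n$ that every admissible word $w=f_1u_{k_1k_2}\cdots f_n$ satisfies
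\begin{equation}\label{ind}
\|\widehat{wo}-m_{k_1}\|\leqslant\eta\qquad\text{and}\qquad h(wo)\geqslant\prod_{r=1}^n h(f_ro)^{1/2}.
\end{equation}

The case $n=1$ follows from Lemma~\ref{collar}. For the inductive step, let $v$ be a negative vector with $\|\widehat v-m_l\|\leqslant\eta$, let $f\in T_k$, and put $v'=fu_{kl}v$. Since $f^{-1}\in T_k$, Lemma~\ref{collar} shows that $y=\widehat{f^{-1}o}$ is within $\eta$ of $m_k$. By \eqref{transv},
$$h(v')=|\langle u_{kl}v,f^{-1}o\rangle|=h(v)\,h(fo)\,|\langle u_{kl}\widehat v,y\rangle|\geqslant c\,h(fo)\,h(v).$$
As $h(fo)\geqslant2/\eps\geqslant c^{-2}$, this is at least $h(fo)^{1/2}h(v)$. On the other hand, $fm_k=-m_k$ and \eqref{transv} give
$$|\langle v',m_k\rangle|=|\langle u_{kl}v,m_k\rangle|\leqslant h(v)/c .$$
Dividing the two estimates, we obtain $|\langle\widehat{v'},m_k\rangle|\leqslant\eps/(2c^2)$. So $\|\widehat{v'}-m_k\|^2\leqslant\eps+\eps/c^2\leqslant\eta^2$ by \eqref{near}. This proves \eqref{ind}.

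It remains to compare with word length. The element $s_is_j$ is hyperbolic and generates a subgroup of finite index in $D_k\times\langle t_k\rangle$, so the orbit map of the latter group is a quasi-isometric embedding. For $f\in T_k$, we also have $\log h(fo)\geqslant d(o,fo)-1$ and $\log h(fo)\geqslant\log(2/\eps)\geqslant1$. Hence there is $A$, depending on $\theta$ and $\eps$, such that $|f|+1\leqslant A\log h(fo)$ for all $f\in T_0\cup T_1\cup T_2$. By \eqref{ind},
$$|w|\leqslant\sum_{r=1}^n\bigl(|f_r|+1\bigr)\leqslant A\sum_{r=1}^n\log h(f_ro)\leqslant 2A\log h(wo)\leqslant2A\,d(o,wo),$$
as required.
\end{proof}

\section{Simple-stable representations of \texorpdfstring{$\Gamma_g$ in $\PU$}{surface groups in PU(2,1)}}\label{end}

Fix $\theta_0$ as in Lemma~\ref{elliptic}, and then $\eps$ as in Proposition~\ref{growth}. For $\theta\in[\theta_0,\pi/4]$, let $r_\theta:\Gamma_g\to\PU$ be the projectivized restriction of $\rho=\rho_{\theta,\eps}$ to $\Gamma_g$.

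\begin{proof}[Proof of Theorem~\ref{path}]
We first show that each $r_\theta$ is simple-stable. Choose $p_0\in H$. The map $x\mapsto xp_0$ is a quasi-isometry to $\mathbb H^2$, both from $W$ and from $\Gamma_g$. Let $x,y$ be vertices on an axis of a simple element. In what follows, no constant depends on this element or on $x,y$.

By the Morse lemma, $xp_0$ and $yp_0$ are at bounded distance from one lift of a simple closed geodesic. Lemma~\ref{coding} then provides $x',y'\in W$, at bounded word distance from $x$ and $y$ respectively, such that $x'^{-1}y'$ is admissible. By Proposition~\ref{growth},
$$|x'^{-1}y'|\leqslant K\,d\bigl(\rho(x')o,\rho(y')o\bigr).$$
The orbit map of $\rho$ is Lipschitz on $W$, so the same inequality holds for $x,y$ up to an additive constant. Since the inclusion $\Gamma_g\subset W$ is a quasi-isometry, $r_\theta$ is simple-stable.

The endpoint $r_{\pi/4}$ is convex cocompact by Lemma~\ref{fuchs}. The element $s_0s_1s_2$ has infinite order and $\Gamma_g$ has finite index in $W$, so some power of $s_0s_1s_2$ is a non-trivial element of $\Gamma_g$. Its image under $r_{\theta_0}$ fixes a point of $\h$ by Lemma~\ref{elliptic}.
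\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $S_{\mathcal S}(\Gamma_g,G)$ contains $\mathrm{CC}(\Gamma_g,G)$, and it is a domain of discontinuity by Proposition~\ref{dod}. Point stabilizers in a discrete subgroup of $G$ are finite and $\Gamma_g$ is torsion-free, so the simple-stable representation $r_{\theta_0}$ is not discrete and faithful. In particular it is not convex cocompact, and the inclusion is strict.

Since convex cocompactness is open, there is a largest $\theta_*\in[\theta_0,\pi/4)$ for which $r_{\theta_*}$ is not convex cocompact. This representation is the limit of the convex cocompact representations $r_\theta$ with $\theta>\theta_*$. Its class therefore belongs to $\partial\mathrm{CC}(\Gamma_g,G)\cap S_{\mathcal S}(\Gamma_g,G)$.
\end{proof}

\begin{rem}
Both non-faithful and non-discrete representations occur. Indeed, at $(\theta_0,\eps)$ the matrix $-s_0J\in\mathrm{SU}(2,1)$ has three distinct eigenvalues of modulus one. Its trace is
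$$2\,\frac{\omega a^{-2}+\omega^{-1}b^{-2}-1}{a^{-2}+b^{-2}-1},$$
which is an invertible real projective function of $(a^{-2},b^{-2})$, hence an open function of the parameters. In $\mathrm{SU}(2,1)$ the trace determines the characteristic polynomial. So every nearby triple of unit complex numbers with product $1$ is the spectrum of $-s_0J$ for some nearby parameters, and the corresponding representation of $\Gamma_g$ is simple-stable by openness. It is not faithful if the three numbers are roots of unity, and its image is not discrete otherwise.
\end{rem}

\end{document}
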